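# LTL Model Checking with Generalized Formulas and Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Model checking for linear temporal logic (LTL) is PSPACE-complete [SC85], but restricting the Boolean and temporal operators can make it easier. Bauland et al. [BMS+11] separated most of the resulting fragments into tractable and NP-hard ones. They left open the exclusive-or fragments and the exact complexity of the NP-hard ones. We solve both problems. For every finite set of Boolean functions and every selection of the operators next, eventually, globally, until, release, since, and trigger, we determine whether the existence of a satisfying path is in NL, NP-complete, or PSPACE-complete. In particular, it is PSPACE-complete for formulas built from variables and until alone. We also classify the problem for circuits, where some fragments rise from NP to PSPACE, and the dual problem of whether all paths satisfy a specification.

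## 1 Introduction

Linear temporal logic [Pnu77] is a standard language for specifying the behavior of reactive systems. Its main algorithmic problem is model checking: given a finite transition system and a formula, decide whether some path (or every path) of the system satisfies the formula. Sistla and Clarke [SC85] proved that this problem is PSPACE-complete.

Specifications often use only part of the language, so one would like to know which parts cause this complexity. One option is to restrict the temporal operators or the placement of negations, which makes some fragments NP-complete [SC85]. Markey [Mar04] extended this analysis to past operators. Another option, studied by Demri and Schnoebelen [DS02], is to bound the nesting depth or the number of variables.

A systematic way to restrict the Boolean part goes back to Lewis [Lew79], who classified propositional satisfiability for every finite set of connectives. Hemaspaandra, Schnoor, and Schnoor [HSS08] developed this approach for modal logic. They use Post's lattice [Pos41] and short implementations of connectives to reduce infinitely many problems to a few extremal ones. They treat formulas together with circuits, and they obtain the universal problem from the existential one by duality. The approach has since been applied to many logics; see [BSS+09] for LTL satisfiability and [BCGM26] for a survey.

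Bauland, Mundhenk, Schneider, Schnoor, Schnoor, and Vollmer [BMS+11] applied it to LTL model checking with the operators $\mathsf X,\mathsf F,\mathsf G,\mathsf U,\mathsf S$. They showed that most fragments are either in NL or NP-hard, and they posed two problems. The first is to classify the remaining fragments whose Boolean operator is exclusive-or. The second is to find the exact complexity of the hard fragments. For example, they proved NP-hardness for until alone, and they asked whether the fragment with $\mathsf G,\mathsf X,\vee$ has an upper bound below PSPACE. Later work turned to CTL, where Krebs, Meier, and Mundhenk [KMM15] showed that until alone attains the complexity of the full logic, namely P. Krebs and Meier [KM25] recently proved NP-hardness for an exclusive-or fragment of modal satisfiability, and they list [BMS+11] among the classifications that remain incomplete.

In this paper we use the method of [HSS08] to solve both problems. Every fragment is in NL, NP-complete, or PSPACE-complete, and all the open exclusive-or fragments are hard. Many fragments that were known only to be NP-hard are PSPACE-complete. The smallest of them is until alone: no Boolean connective is needed to make LTL model checking as hard as the general case.

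Our classification also covers release and trigger, the duals of until and since. It therefore settles the universal problem, which is the version used in verification. We further classify circuits, that is, formulas with shared subformulas. In [HSS08], sharing never changes the polynomial degree of satisfiability in K or KD. Here it does, unless NP = PSPACE. For example, deciding whether all paths satisfy a specification built from until alone is coNP-complete for formulas and PSPACE-complete for circuits.

Section 2 fixes notation and recalls the results we use. Section 3 states and proves the classification of the existential problem, and Section 4 transfers it to the universal problem. Section 5 lists some remaining questions.

## 2 Preliminaries

### 2.1 Temporal Logic

A *Kripke structure* $K$ consists of a finite set $W$ of states, an edge relation in which every state has a successor, an initial state, and a set of states for each variable. A *path* is an infinite sequence $\pi=\pi_0\pi_1\dots$ that follows the edges. Unless stated otherwise, it starts in the initial state.

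A variable holds at position $i$ if $\pi_i$ belongs to its set. Boolean operators act pointwise. At position $i$,

- $\mathsf X\alpha$ holds if $\alpha$ holds at $i+1$;
- $\alpha\,\mathsf U\,\beta$ holds if, for some $k\ge i$, $\beta$ holds at $k$ and $\alpha$ holds on $[i,k)$;
- $\alpha\,\mathsf S\,\beta$ holds if, for some $k\le i$, $\beta$ holds at $k$ and $\alpha$ holds on $(k,i]$;
- $\alpha\,\mathsf R\,\beta$ holds if $\beta$ holds on $[i,\infty)$ or, for some $k\ge i$, $\alpha$ holds at $k$ and $\beta$ holds on $[i,k]$;
- $\alpha\,\mathsf T\,\beta$ holds if $\beta$ holds on $[0,i]$ or, for some $k\le i$, $\alpha$ holds at $k$ and $\beta$ holds on $[k,i]$.

Further, $\mathsf F\alpha\equiv1\,\mathsf U\,\alpha$ and $\mathsf G\alpha\equiv0\,\mathsf R\,\alpha$. The pairs $\mathsf F,\mathsf G$ and $\mathsf U,\mathsf R$ and $\mathsf S,\mathsf T$ are *dual*: negating the arguments and the result of one operator gives the other. The operator $\mathsf X$ is its own dual.

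For a fixed path, $[\![\alpha]\!]\subseteq\mathbb N$ is the set of positions at which $\alpha$ holds. The path *satisfies* $\alpha$ if $0\in[\![\alpha]\!]$. We also regard the operators as operations on subsets of $\mathbb N$.

A formula is *isolated* on a path if it holds at no two consecutive positions. We write
$$\langle\alpha_1,\dots,\alpha_l;\beta\rangle_{\mathsf R}=\alpha_1\,\mathsf R\,(\alpha_2\,\mathsf R\,(\cdots(\alpha_l\,\mathsf R\,\beta)\cdots)),$$
and likewise for $\mathsf T$.

**Lemma 2.1.** *Let $\beta$ be isolated on a path. Then $\langle\alpha_1,\dots,\alpha_l;\beta\rangle_{\mathsf R}$ is equivalent to $\alpha_1\wedge\dots\wedge\alpha_l\wedge\beta$ on this path. The same holds for $\mathsf T$ at all positions other than $0$.*

*Proof.* For $l=1$, the only possibility left by the semantics is $k=i$. The resulting formula implies $\beta$, so it is again isolated, and induction applies. ∎

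### 2.2 Generalized Formulas and Circuits

Throughout, $B$ is a finite set of Boolean functions and $O\subseteq\{\mathsf X,\mathsf F,\mathsf G,\mathsf U,\mathsf R,\mathsf S,\mathsf T\}$.

**Definition 2.2.** An *$(O,B)$-circuit* $C$ is a finite directed acyclic graph with an output gate that is reachable from every gate. Each gate is labeled with a variable or with an operator from $O\cup B$, and it has one incoming edge for each argument, in a given order. The size $|C|$ is the number of gates. A *formula* is a circuit in which every gate has at most one outgoing edge.

We identify a gate with the formula obtained by unfolding it, and a circuit with its output gate.

### 2.3 Problem Definitions

**Definition 2.3.** The problem $\exists\mathrm{CMC}(O,B)$ asks, given a Kripke structure and an $(O,B)$-circuit, whether some path satisfies the circuit. The problem $\forall\mathrm{CMC}(O,B)$ asks whether all paths do. Their restrictions to formulas are $\exists\mathrm{FMC}(O,B)$ and $\forall\mathrm{FMC}(O,B)$.

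For $\Gamma=O\cup B$ we also write $\exists\mathrm{FMC}(\Gamma)$ and $\exists\mathrm{CMC}(\Gamma)$. All reductions are logspace many-one reductions.

Since the structure is part of the input, a reduction may use any set $Y$ of states as a variable. This includes the complement $\overline Y$, single states, and the constants $0$ and $1$.

### 2.4 Clones and Post's Lattice

A *clone* is a set of Boolean functions that contains the projections and is closed under composition. The clone generated by $B$ is denoted $[B]$. By [Pos41], $[B\cup\{0,1\}]$ is one of
$$\mathrm I=[0,1],\quad \mathrm N=[\neg,0,1],\quad \mathrm E=[\wedge,0,1],\quad \mathrm V=[\vee,0,1],$$
$$\mathrm M=[\wedge,\vee,0,1],\quad \mathrm L=[\oplus,0,1],\quad \mathrm{BF}=[\wedge,\neg].$$

We say that $(O,B)$ *provides* the following operators:

- each of $\neg,\wedge,\vee$ that lies in $[B\cup\{0,1\}]$, and $\oplus$ if this clone is $\mathrm L$;
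- the members of $O$, and $\mathsf G$ if $\mathsf R\in O$;
- the duals of these temporal operators, if $\neg$ is provided.

Thus $B\subseteq\mathrm M$ exactly when $\neg$ is not provided. In that case $B\subseteq\mathrm V$ exactly when $\wedge$ is not provided, and $B\subseteq\mathrm E$ exactly when $\vee$ is not provided.

**Lemma 2.4.** *If $(O,B)$ provides every operator in $\Gamma$, then $\exists\mathrm{FMC}(\Gamma)$ reduces to $\exists\mathrm{FMC}(O,B)$, and $\exists\mathrm{CMC}(\Gamma)$ reduces to $\exists\mathrm{CMC}(O,B)$.*

*Proof.* If one of $\neg,\wedge,\vee$ lies in $[B\cup\{0,1\}]$, then it is represented by a formula over $B\cup\{0,1\}$ in which each argument occurs once ([Lew79], [Sch07, Lemmas 1.4.4 and 1.4.5]). If the clone is $\mathrm L$, then $B$ contains a linear function with at least two relevant arguments. Fixing all but two of them gives $\oplus$ or its negation, so $\oplus$ has such a representation too. The definitions of $\mathsf G$ and of the dual operators also use each argument once. Substitute these representations and replace the constants by variables. The size grows by a constant factor. ∎

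We use the following results from the literature.

**Theorem 2.5 ([BMS+11]).**

1. *$\exists\mathrm{FMC}(O,B)\in\mathrm{NL}$ in each of these cases:*
   - *$O\subseteq\{\mathsf S\}$;*
   - *$B\subseteq\mathrm N$ and $O\subseteq\{\mathsf X,\mathsf F,\mathsf G\}$;*
   - *$B\subseteq\mathrm L$ and $O\subseteq\{\mathsf X\}$;*
   - *$B\subseteq\mathrm V$ and $O$ is contained in $\{\mathsf X,\mathsf F\}$, $\{\mathsf F,\mathsf G\}$, or $\{\mathsf F,\mathsf S\}$;*
   - *$B\subseteq\mathrm E$ and $O\subseteq\{\mathsf X,\mathsf G\}$.*
2. *$\exists\mathrm{FMC}(\Gamma)$ is NP-hard if $\Gamma$ is $\{\mathsf F,\wedge\}$, $\{\mathsf X,\wedge,\vee\}$, $\{\mathsf G,\wedge,\vee\}$, or $\{\mathsf X,\mathsf S\}$.*

## 3 The Existential Problem

We begin with the classification for formulas.

**Theorem 3.1.** *The problem $\exists\mathrm{FMC}(O,B)$ is in NL in the following cases (Theorem 3.15):*

- *(a) $O\subseteq\{\mathsf S,\mathsf T\}$;*
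- *(b) $B\subseteq\mathrm N$ and $O\subseteq\{\mathsf X,\mathsf F,\mathsf G\}$;*
- *(c) $B\subseteq\mathrm L$ and $O\subseteq\{\mathsf X\}$;*
- *(d) $B\subseteq\mathrm V$ and $O$ is contained in $\{\mathsf X,\mathsf F\}$, $\{\mathsf F,\mathsf G\}$, or $\{\mathsf F,\mathsf S\}$;*
- *(e) $B\subseteq\mathrm E$ and $O$ is contained in $\{\mathsf X,\mathsf G\}$ or $\{\mathsf G,\mathsf T\}$.*

*If none of these applies, it is NP-complete in the following cases (Section 3.3):*

- *(f) $O\subseteq\{\mathsf F,\mathsf G\}$ or $O\subseteq\{\mathsf X,\mathsf S,\mathsf T\}$;*
- *(g) $B\subseteq\mathrm M$ and $O\subseteq\{\mathsf X,\mathsf F\}$;*
- *(h) $B\subseteq\mathrm V$ and $O\subseteq\{\mathsf X,\mathsf F,\mathsf S\}$;*
- *(i) $B\subseteq\mathrm E$ and $O\subseteq\{\mathsf X,\mathsf F,\mathsf G,\mathsf R,\mathsf T\}$.*

*In all other cases it is PSPACE-complete (Theorems 3.4 and 3.7).*

For circuits, one of the NP cases becomes smaller.

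**Theorem 3.2.** *Theorem 3.1 holds for $\exists\mathrm{CMC}(O,B)$ if NL is replaced by P and (i) is replaced by*

- *(i′) $B\subseteq\mathrm E$ and $O$ is contained in $\{\mathsf X,\mathsf F,\mathsf G\}$ or $\{\mathsf X,\mathsf G,\mathsf T\}$.*

**Corollary 3.3.** *Suppose that $B\subseteq\mathrm E$, that $\mathsf U,\mathsf S\notin O$, and that $O$ contains $\mathsf R$ or both $\mathsf F$ and $\mathsf T$. Then the existential problem is NP-complete for formulas and PSPACE-complete for circuits. In all other cases the two problems are both in P, both NP-complete, or both PSPACE-complete.*

Table 1 shows Theorem 3.1 for the five operators of [BMS+11].

| $O$ | I | N | E | V | M | L | BF |
|---|---|---|---|---|---|---|---|
| $\emptyset$; S | NL | NL | NL | NL | NL | NL | NL |
| X | NL | NL | NL | NL | NP | NL | NP |
| G | NL | NL | NL | NL | NP | **NP** | NP |
| F; FG | NL | NL | NP | NL | NP | **NP** | NP |
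| XF | NL | NL | NP | NL | NP | **PS** | PS |
| XG | NL | NL | NL | **PS** | PS | **PS** | PS |
| XFG | NL | NL | NP | **PS** | PS | **PS** | PS |
| XS | NP | NP | NP | NP | NP | NP | NP |
| FS | NL | **PS** | **PS** | NL | PS | **PS** | PS |
| XFS | NP | **PS** | **PS** | NP | PS | **PS** | PS |
| with U, or with G and S | **PS** | **PS** | **PS** | **PS** | PS | **PS** | PS |

*Table 1. Columns give $[B\cup\{0,1\}]$. NL denotes membership; NP and PS denote completeness for NP and PSPACE. Bold entries have a stronger lower bound than in [BMS+11].*

Sections 3.1–3.4 prove the individual bounds, and Section 3.5 checks that they cover all cases.

### 3.1 General Upper Bounds

The first bound introduces a variable for each gate, as in [HSS08].

**Theorem 3.4.** *$\exists\mathrm{CMC}(O,B)\in\mathrm{PSPACE}$ for all $O$ and $B$.*

*Proof.* Take a new variable for each state and each gate. Let $\chi$ be a formula over the usual connectives stating that

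- exactly one state variable is true, and the state true at the next position is a successor of it;
- each input gate has the value given by the current state;
- each other gate is equivalent to its operator applied to the variables of its predecessors.

Since $B$ is fixed, $\chi$ has polynomial size. The instance is positive exactly when the conjunction of $\mathsf G\chi$, the initial state, and the output gate is satisfiable at position $0$. For LTL with past operators, this can be decided in PSPACE [SC85, LPZ85]. ∎

A set or sequence is *$(\mu,\lambda)$-periodic*, for $\mu,\lambda\ge1$, if it agrees at $i$ and $i+\lambda$ for all $i\ge\mu$. A $(\mu,\lambda)$-periodic path is a *lasso* of size $\mu+\lambda$. The paths that satisfy a circuit form an $\omega$-regular set [LPZ85]. So if there is such a path, there is one that is a lasso.

**Lemma 3.5.** *On a $(\mu,\lambda)$-periodic path, the truth sets of all gates of $C$ are $(\mu+|C|\lambda,\lambda)$-periodic. They can be computed in time polynomial in $|C|+\mu+\lambda$.*

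*Proof.* Boolean and future operators preserve $(\mu,\lambda)$-periodicity. Consider an $\mathsf S$- or $\mathsf T$-gate with $(\mu,\lambda)$-periodic arguments. Its value at the end of a period is a fixed monotone function of its value just before that period. Monotone maps on $\{0,1\}$ are idempotent, so the gate is $(\mu+\lambda,\lambda)$-periodic. The truth sets can now be computed gate by gate. ∎

### 3.2 PSPACE-completeness

All our PSPACE lower bounds for formulas come from one construction. The transition system will perform every step of a computation except one: checking that a bit sent at time $t$ arrives at time $t+n$.

A *delay system* is a finite directed graph with a start vertex $v_0$, a number $n\ge2$, a *layer* in $\mathbb Z_n$ for each vertex, and three vertex sets $P,Q,Z$. We require that

- every vertex has a successor, and every edge increases the layer by $1$ modulo $n$;
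- $v_0$ has layer $0$ and no predecessor;
- on every walk, $v_0,\dots,v_{n-1}\in Q$.

Here a *walk* is an infinite walk $v_0v_1\dots$ from the start vertex. A time $t$ is a *fault* of the walk if $v_t\in P$ and $v_{t+n}\notin Q$.

**Lemma 3.6.** *For every language $A\in\mathrm{PSPACE}$, a word $x$ can be mapped in logarithmic space to a delay system with the following properties.*

1. *If $x\in A$, then some walk visits $Z$ and satisfies $v_t\in P\Leftrightarrow v_{t+n}\in Q$ for all $t$.*
2. *If $x\notin A$, then every walk has a fault $t$ such that $v_0,\dots,v_{t+n}\notin Z$.*

*Proof.* Take a deterministic polynomial-space machine that decides $A$, and let it repeat its halting configuration forever. As usual, its computation on $x$ is a table $(c_{r,i})_{r\ge0,\,0\le i<m}$ over a fixed alphabet $\Sigma=\{\sigma_0,\dots,\sigma_{\kappa-1}\}$. The width $m\ge2$ is polynomial, and
$$c_{r+1,i}=f(c_{r,i-1},c_{r,i},c_{r,i+1})$$
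for a fixed function $f$, where $c_{r,-1}=c_{r,m}=\#$. We may assume that there are letters $\mathrm{acc}$ and $\mathrm{rej}$ that do not occur in row $0$ and behave as follows. If $x\in A$, the table contains $\mathrm{acc}$ in a column $i<m-1$ and does not contain $\mathrm{rej}$. If $x\notin A$, it contains $\mathrm{rej}$ and does not contain $\mathrm{acc}$.

Let $n=m\kappa$. The vertices are the tuples $(e,i,a_-,a,a_+,k)$ with $e\in\{0,1\}$, $i<m$, $k<\kappa$, and $a_-,a,a_+\in\Sigma\setminus\{\mathrm{rej}\}$, subject to three conditions:

- $a_-=\#$ if $i=0$;
- $a_+=\#$ if $i=m-1$;
- $(a_-,a,a_+)=(c_{0,i-1},c_{0,i},c_{0,i+1})$ if $e=0$.

Such a vertex has layer $i\kappa+k$, and $v_0$ is the vertex with $e=i=k=0$. If $k<\kappa-1$, its only edge increments $k$. If $k=\kappa-1$ and $i<m-1$, it has edges to all vertices $(e,i+1,a,a_+,\cdot,0)$. If $k=\kappa-1$ and $i=m-1$, it has edges to all vertices $(1,0,\#,\cdot,\cdot,0)$. Put
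$$P=\{f(a_-,a,a_+)=\sigma_k\},\qquad Q=\{e=0\text{ or }a=\sigma_k\},\qquad Z=\{a_-=\mathrm{acc}\}.$$

Walks correspond to the tables $(d_{r,i})$ over $\Sigma\setminus\{\mathrm{rej}\}$ whose row $0$ is that of $c$. At time $rn+i\kappa+k$, the walk carries the letters $d_{r,i-1},d_{r,i},d_{r,i+1}$.

If $x\in A$, the walk for $d=c$ has property 1. If $x\notin A$, then $d\ne c$ for every walk, since $c$ contains $\mathrm{rej}$. Let $(r,i)$ be the lexicographically first place where the tables differ. Then $r\ge1$, and row $r-1$ of $d$ is correct. If $c_{r,i}=\sigma_k$, then $t=(r-1)n+i\kappa+k$ is a fault. Up to time $t+n$, the letter $a_-$ is $\#$ or an entry that precedes $(r,i)$. Hence it is not $\mathrm{acc}$. ∎

Nested until operators were already used in [BMS+11] to combine several tests at marked positions, which gave NP-hardness. For PSPACE-hardness, the tests must be repeated exponentially often. Each test spans a whole round of $n$ steps, and it must be kept from interfering with the other tests in that round. We achieve this by making each test false once per round and then confining it to a block of three positions.

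**Theorem 3.7.** *$\exists\mathrm{FMC}(\Gamma)$ is PSPACE-hard if $\Gamma$ is one of*
$$\{\mathsf U\},\ \{\mathsf G,\mathsf S\},\ \{\mathsf F,\mathsf S,\wedge\},\ \{\mathsf F,\mathsf S,\mathsf T\},\ \{\mathsf R,\vee\},\ \{\mathsf G,\mathsf T,\vee\},\ \{\mathsf F,\mathsf T,\vee\},\ \{\mathsf G,\mathsf X,\vee\},\ \{\mathsf G,\mathsf X,\oplus\}.$$

*Proof.* Take the delay system of Lemma 3.6. Replace each vertex $v$ by three states $(v,0)\to(v,1)\to(v,2)$, and each edge $v\to v'$ by $(v,2)\to(v',0)$. The initial state is $s=(v_0,0)$. Paths correspond to walks, and position $3t+\nu$ carries the state $(v_t,\nu)$. For each $\Gamma$ we give a formula that is true for the walk in part 1 of the lemma and false for every walk as in part 2.

Let $\mathit{in}_j,\mathit{mid}_j,\mathit{out}_j$ be the sets of states $(v,0),(v,1),(v,2)$, respectively, with $v$ in layer $j$. Indices are taken modulo $n$. Define the variables
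$$p_j=\overline{\mathit{mid}_j},\qquad q_j=\{(v,0)\in\mathit{in}_j: v\in Q\}\cup\{(v,2)\in\mathit{out}_j: v\notin P\},\qquad z=\{(v,1):v\in Z\}.$$

Let $t\equiv j\pmod n$. Both $p_j$ and $q_j$ are false at $3t+1$ and at $3(t+n)+1$. Between these positions $p_j$ is true, and $q_j$ can hold only at $3t+2$ and $3(t+n)$. This gives the following facts.

- **(A)** Each of $p_j\,\mathsf U\,q_j$ and $q_j\,\mathsf R\,p_j$ holds at $3t+2$ exactly when $t$ is not a fault.
- **(B)** Each of $p_j\,\mathsf S\,q_j$ and $q_j\,\mathsf T\,p_j$ holds at $3t$ exactly when $t<n$ or $t-n$ is not a fault.
- **(C)** All four formulas are false at $3t+1$.

*Until.* Let
$$\gamma_j=(p_j\,\mathsf U\,q_j)\,\mathsf U\,(\mathit{in}_{j+1}\cup\mathit{mid}_{j+1}),\qquad \theta_{n-1}=\gamma_{n-1},\qquad\theta_j=\gamma_j\,\mathsf U\,\theta_{j+1}\quad(j<n-1).$$
Let $t\equiv j$. Then $\gamma_j$ holds at $3t+3$ and $3t+4$. By (A), it holds at $3t+2$ exactly when $t$ is not a fault.

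For $i\ne j$, the formula $\gamma_i$ is false at $3t+2$. Indeed, its right argument next holds at $3t'+3$, where $t'>t$ is least with $t'\equiv i$. By (C), its left argument fails at $3t'+1$.

Since $\alpha\,\mathsf U\,\beta$ implies $\alpha\vee\beta$, the formula $\theta_0$ implies some $\gamma_i$. Hence $\theta_0$ is false at $3t+2$ for every fault $t$.

Suppose instead that there is no fault. Then $\gamma_j$ holds on the block $[3t+2,3t+4]$ whenever $t\equiv j$. By downward induction on $j$, the formula $\theta_j$ holds on every block with $(t\bmod n)\ge j$. Also $\gamma_{n-1}$, and therefore $\theta_0$, holds at $0$ and $1$. So $\theta_0$ holds everywhere. It follows that $\theta_0\,\mathsf U\,z$ is the required formula.

*Since.* Let $r_j=\mathit{mid}_{j-1}\cup\mathit{out}_{j-1}$, and add $s$ to $r_0$. Put
$$\gamma'_j=(p_j\,\mathsf S\,q_j)\,\mathsf S\,r_j,\qquad\theta'_0=\gamma'_0,\qquad\theta'_j=\gamma'_j\,\mathsf S\,\theta'_{j-1}\quad(j>0),\qquad\theta'=\theta'_{n-1}.$$
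Let $t\equiv j$. Then $\gamma'_j$ holds at $3t-2$ and $3t-1$ if $t\ge1$. By (B), it holds at $3t$ exactly when $t<n$ or $t-n$ is not a fault.

For $i\ne j$, the formula $\gamma'_i$ is false at $3t$. If $r_i$ has held at all, it last held at $\max(0,3t'-1)$ for some $t'<t$ with $t'\equiv i$. By (C), the left argument fails at $3t'+1$.

So $\theta'$ is false at $3(t+n)$ for every fault $t$. If there is no fault, induction on $j$ shows that $\theta'_j$ holds on $[3t-2,3t]\cap\mathbb N$ whenever $(t\bmod n)\le j$. Then $\theta'$ holds everywhere.

The state $s$ occurs only at position $0$. The variable $z$ is isolated and false at $0$. By Lemma 2.1, the required formulas are therefore
$$\mathsf G\theta',\qquad\mathsf F\big((\theta'\,\mathsf S\,s)\wedge z\big),\qquad\mathsf F\big((\theta'\,\mathsf S\,s)\,\mathsf T\,z\big).$$

*Release and trigger.* Let $\mathit{in}=\bigcup_j\mathit{in}_j$ and $\mathit{out}=\bigcup_j\mathit{out}_j$, and put
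$$\rho=\overline{\mathit{out}}\vee\bigvee_j\big((q_j\,\mathsf R\,p_j)\,\mathsf R\,\mathit{out}_j\big),\qquad \tau=\overline{\mathit{in}}\vee\bigvee_j\big((q_j\,\mathsf T\,p_j)\,\mathsf T\,\mathit{in}_j\big).$$
Note that $\tau$ holds at $0$. By Lemma 2.1, (A), and (B), the formula $\rho$ fails exactly at the positions $3t+2$, and $\tau$ exactly at the positions $3(t+n)$, where $t$ is a fault. The required formulas are $0\,\mathsf R\,\rho$, $\mathsf G\tau$, and $\mathsf F((0\,\mathsf T\,\tau)\,\mathsf T\,z)$.

*Next.* Regard $P$ and $Q$ as sets of states by ignoring the second component. The required formulas are $\mathsf G(\overline P\vee\mathsf X^{3n}Q)$ and $\mathsf G(\overline P\oplus\mathsf X^{3n}Q)$. ∎

Two further fragments are hard for circuits. We lay out the evaluation tree of a quantified Boolean formula along a path, an idea used for LTL satisfiability in [BSS+09]. Shared gates will let us check both subtrees of a universal node.

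**Theorem 3.8.** *$\exists\mathrm{CMC}(\{\mathsf R\})$ and $\exists\mathrm{CMC}(\{\mathsf F,\mathsf T\})$ are PSPACE-hard.*

*Proof.* Let $\Phi$ be a closed prenex quantified Boolean formula with variables $x_1,\dots,x_m$, outermost first. Let its matrix consist of the nonempty clauses $C_1,\dots,C_r$. The structure $K$ has the following states:

- a state $(i,\ell)$ for each literal $\ell$ of $C_i$;
- for $1\le k\le m$ and $b\in\{0,1\}$, an *opening* state $o_{k,b}$, a state $o'_{k,b}$, and a *closing* state $c_{k,b}$, all of level $k$;
- the initial state $s$ and a state $e$, which count as the opening and closing states of level $0$.

For existential $x_k$, let $\mathit{First}_k=\{o_{k,0},o_{k,1}\}$ and $\mathit{Last}_k=\{c_{k,0},c_{k,1}\}$. For universal $x_k$, let $\mathit{First}_k=\{o_{k,0}\}$ and $\mathit{Last}_k=\{c_{k,1}\}$. Let $\mathit{First}_{m+1}$ and $\mathit{Last}_{m+1}$ consist of the states of $C_1$ and $C_r$, respectively. The edges are
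$$s\to\mathit{First}_1,\quad \mathit{Last}_1\to e\to e,\quad o_{k,b}\to o'_{k,b}\to\mathit{First}_{k+1},\quad \mathit{Last}_{k+1}\to c_{k,b},\quad (i,\ell)\to(i+1,\ell'),$$
together with $c_{k,0}\to o_{k,1}$ for universal $x_k$. No path opens a level a second time without closing it first.

Let $\mathit{bad}_{k,b}$ consist of $c_{k,1-b}$ and the states whose literal is falsified by $x_k=b$. Put
$$\mathit{val}_{k,b}=\{c_{k,b},o_{k,1-b}\}\ \mathsf R\ \overline{\mathit{bad}_{k,b}}.$$
This gate is true at $o_{k,1-b}$. At $o_{k,b}$, it says that no state of $\mathit{bad}_{k,b}$ occurs before the next $c_{k,b}$, or at all if there is no such position.

For a set $Y$ of opening states of a level $k\ge1$, let $Y'$ be the set of their successors. For a list $\vec\alpha$ of gates, put
$$\mathit{Next}_Y(\vec\alpha)=\langle\vec\alpha;Y\rangle_{\mathsf R}\ \mathsf R\ \overline{Y'}.$$
Consider a position whose state is not in $Y'$. By Lemma 2.1, this gate says there that all of $\vec\alpha$ hold at the next occurrence of $Y$, if there is one.

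Let $D_{m+1}$ be the empty list. Let $D_k$ list the gates $\mathit{Next}_Y(\mathit{val}_{k,0},\mathit{val}_{k,1},D_{k+1})$, where $Y=\{o_{k,0},o_{k,1}\}$ if $x_k$ is existential, and $Y$ ranges over $\{o_{k,0}\}$ and $\{o_{k,1}\}$ if it is universal. The circuit $C=\langle D_1;s\rangle_{\mathsf R}$ has $O(m)$ gates.

Suppose that $\Phi$ is true. Traverse an evaluation tree witnessing this in depth-first order. Close each level with the value it was opened with, and visit a true literal of each clause at each leaf. This path reaches $e$. Both gates $\mathit{val}_{k,b}$ hold at every opening of level $k$. By downward induction, $D_k$ holds at every opening of level $k-1$. So the path satisfies $C$.

For the converse, we prove the following claim by downward induction on $k$.

> Suppose that $D_k$ holds at a position $i$ that opens level $k-1$. Then there is a first later position $i'$ that closes level $k-1$. Every assignment to $x_1,\dots,x_{k-1}$ that falsifies no literal visited between $i$ and $i'$ makes the rest of $\Phi$ true.

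For $k=m+1$, the path visits one literal of each clause and then closes level $m$, so the claim holds. For $k\le m$, the path next opens level $k$ with some $o_{k,b}$, where $b=0$ if $x_k$ is universal. There $\mathit{val}_{k,b}$ and $D_{k+1}$ hold. By induction, level $k$ is closed later. By $\mathit{val}_{k,b}$, it is closed with $c_{k,b}$, and no literal in between is falsified by $x_k=b$. By induction again, extending the assignment by $x_k=b$ makes the rest of $\Phi$ true.

If $x_k$ is existential, the next state closes level $k-1$. If it is universal, the next state is the first occurrence of $o_{k,1}$ after $i$. The same argument then applies with $b=1$, after which level $k-1$ is closed. This proves the claim. For $k=1$ it shows that if a path satisfies $C$, then the path reaches $e$ and $\Phi$ is true.

For $\{\mathsf F,\mathsf T\}$, remove the loop at $e$, reverse all edges, and make $e$ the initial state. Add an edge from $s$ to a new state $\bot$ with a loop. Let $C'$ be $C$ with $\mathsf T$ in place of $\mathsf R$.

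Consider a path $w_0\dots w_Nee\dots$ of $K$ that first reaches $e$ at position $N$. All truth sets on it are constant from $N$ on. Hence, by induction, a gate of $C$ holds at $i\le N$ exactly when the corresponding gate of $C'$ holds at position $N-i$ of $w_N\dots w_0\bot\bot\dots$. By Lemma 2.1, $\mathsf F(C'\,\mathsf T\,s)$ says that the path visits $s$ and that $C'$ holds there. So this circuit is satisfied by some path exactly when $\Phi$ is true. ∎

### 3.3 NP-completeness

We first supply the lower bounds that Theorem 2.5 does not give.

**Theorem 3.9.** *$\exists\mathrm{FMC}(\Gamma)$ is NP-hard if $\Gamma$ is $\{\mathsf F,\oplus\}$, $\{\mathsf R\}$, $\{\mathsf F,\mathsf T\}$, or $\{\mathsf X,\mathsf T\}$.*

*Proof.* Take a CNF formula with clauses $C_1,\dots,C_m$ and variables $x_1,\dots,x_n$. We adapt the structure used in [SC85]. Its paths visit $s_0,\dots,s_m$, then one of the states $x_i$ and $\neg x_i$ for $i=1,\dots,n$, and then a state $e$ at position $N=m+n+1$. After that they stay in a state $z$. Let $c_j$ be the set of literals of $C_j$. The CNF formula is satisfiable exactly when some path visits every $c_j$.

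For $\{\mathsf F,\oplus\}$, let
$$\delta_j=\mathsf F(c_j\cup\{s_j\})\oplus\mathsf F(c_j\cup\{s_{j-1}\}).$$
Before position $j$ both summands are true, and after position $j$ they are equal. At position $j$, the formula $\delta_j$ holds exactly when the path misses $c_j$. Thus no two of the $\delta_j$ hold at the same position, and
$$1\oplus\mathsf F(\delta_1\oplus\dots\oplus\delta_m)$$
says that every $c_j$ is visited. By Lemma 2.1, so do
$$\langle c_1\,\mathsf R\,\overline z,\dots,c_m\,\mathsf R\,\overline z;\,s_0\rangle_{\mathsf R},\qquad \mathsf F\langle\mathsf Fc_1,\dots,\mathsf Fc_m;\,s_1\rangle_{\mathsf T},\qquad \mathsf X^N\langle c_1\,\mathsf T\,\overline{s_0},\dots,c_m\,\mathsf T\,\overline{s_0};\,e\rangle_{\mathsf T}.\qquad∎$$

For the upper bounds, Lemma 3.5 shows that it suffices to find a satisfying lasso of polynomial size. As in [SC85], we keep some positions of a given path and remove cycles between them.

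Fix a lasso $\pi$ that satisfies $C$. Choose $\mu>|C|$ and $\lambda$ such that $\pi$ and all truth sets are $(\mu,\lambda)$-periodic. In the rest of this subsection, *periodic* refers to this pair. We write $A^\circ$ for the least periodic superset of $A\subseteq\mathbb N$.

The *pieces* of a periodic set $A$ are the maximal intervals of $A\cap[0,\mu)$ and the maximal intervals of $A\cap[\mu,\mu+\lambda)$. We choose a periodic subset $\mathrm{wit}(A)\subseteq A$ as follows:

- $\mathrm{wit}(A)=\emptyset$ if $A$ is empty;
- $\mathrm{wit}(A)=\{\max A\}$ if $A$ is finite and nonempty;
- $\mathrm{wit}(A)=\{k\}^\circ$ for some $k\in A\cap[\mu,\mu+\lambda)$ otherwise.

This set has at most one piece, which is a single position, and $\mathsf F\,\mathrm{wit}(A)=\mathsf FA$.

**Lemma 3.10.** *Let $\mathcal A$ be a family of periodic sets with $t$ pieces in total. There is a strictly increasing map $\iota\colon\mathbb N\to\mathbb N$ with $\iota(0)=0$ such that*

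1. *the sequence $\pi'_i=\pi_{\iota(i)}$ is a lasso of size at most $(2t+2)|W|$;*
2. *each member of $\mathcal A$ contains all or none of each block $[\iota(i),\iota(i+1))$;*
3. *the first position of every piece, and its periodic copies, are in the image of $\iota$.*

*Proof.* The boundaries of the pieces cut $[0,\mu)$ and $[\mu,\mu+\lambda)$ into at most $2t+2$ intervals. While one of them contains remaining positions $i<j$ with $\pi_i=\pi_j$, delete the positions in $(i,j]$. If $i\ge\mu$, do the same in every later period. The remaining states still form a path, and the first position of an interval is never deleted. At the end, at most $|W|$ positions remain in each interval. Let $\iota$ enumerate all remaining positions. ∎

**Theorem 3.11.** *$\exists\mathrm{CMC}(O,B)\in\mathrm{NP}$ in cases (f) and (h), and also if $B\subseteq\mathrm E$ and $O\subseteq\{\mathsf X,\mathsf G,\mathsf T\}$.*

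*Proof.* Call a gate *low* if its subcircuit contains no $\mathsf X$-, $\mathsf S$-, or $\mathsf T$-gate. We first arrange that all $\mathsf F$- and $\mathsf G$-gates are low. In case (f) they already are. In case (h) we may assume that the Boolean gates are $\vee,0,1$. We use the equivalences
$$\mathsf F(\alpha\vee\beta)\equiv\mathsf F\alpha\vee\mathsf F\beta,\quad \mathsf{FX}\alpha\equiv\mathsf{XF}\alpha,\quad\mathsf{FF}\alpha\equiv\mathsf F\alpha,\quad\mathsf F(\alpha\,\mathsf S\,\beta)\equiv(\alpha\,\mathsf S\,\beta)\vee\mathsf F\beta.$$
Working upward from the inputs, they give for every gate $g$ new gates equivalent to $g$ and $\mathsf Fg$ in which $\mathsf F$ is applied only to inputs. The size grows by a constant factor. The last case is dual.

Fix $\pi,\mu,\lambda$ for the resulting circuit $C$. Apply Lemma 3.10 to the singletons $\{0\},\dots,\{|C|\}$, the sets $\mathrm{wit}([\![g]\!])$ for the gates $\mathsf Fg$, and the sets $\mathrm{wit}(\mathbb N\setminus[\![g]\!])$ for the gates $\mathsf Gg$. All positions in these sets are kept.

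By induction, a low gate holds at position $i$ of $\pi'$ exactly when it holds at position $\iota(i)$ of $\pi$. For $\mathsf Fg$, this is because $g$ holds at some position $\ge\iota(i)$ only if it holds at a kept position $\ge\iota(i)$. The argument for $\mathsf Gg$ is dual.

The value of any other gate at $i$ depends only on the values of its predecessors up to position $i+1$. So the value of $C$ at $0$ depends only on the low gates at positions up to $|C|$. On these positions $\iota$ is the identity. Hence $\pi'$ satisfies $C$. ∎

In the remaining cases all operators are monotone, and we record only the positions at which a gate is needed. A *labeling* assigns a set $\Lambda_g\subseteq\mathbb N$ to every gate, such that

- the set of the output gate contains $0$;
- $\Lambda_g\subseteq[\![g]\!]$ if $g$ is an input gate;
- $\Lambda_g\subseteq f(\Lambda_{g_1},\dots,\Lambda_{g_l})$ if $g=f(g_1,\dots,g_l)$.

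By monotonicity, $\Lambda_g\subseteq[\![g]\!]$ for every gate. So a path that has a labeling satisfies $C$.

**Lemma 3.12.** *Let $B\subseteq\mathrm M$ and $O\subseteq\{\mathsf X,\mathsf F,\mathsf G,\mathsf R,\mathsf T\}$. If $\pi$ has a labeling by periodic sets with $t$ pieces in total, then a lasso of size at most $(2t+2)|W|$ satisfies $C$.*

*Proof.* Apply Lemma 3.10 to the sets $\Lambda_g$. We show that the sets $\iota^{-1}(\Lambda_g)$ form a labeling of $\pi'$. The conditions for the output, the inputs, and the Boolean gates are immediate. For $\mathsf F,\mathsf G,\mathsf R,\mathsf T$, replace the position $k$ in the semantics by the first position of its block, which has the same labels. For $g=\mathsf Xg_1$, if $\iota(i)\in\Lambda_g$, then $\iota(i+1)-1\in\Lambda_g$, and so $\iota(i+1)\in\Lambda_{g_1}$. ∎

When $B\subseteq\mathrm E$, we may assume that the Boolean gates are $\wedge,0,1$.

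**Theorem 3.13.** *$\exists\mathrm{CMC}(O,B)\in\mathrm{NP}$ in case (g), and also if $B\subseteq\mathrm E$ and $O\subseteq\{\mathsf X,\mathsf F,\mathsf G\}$.*

*Proof.* Let $d=|C|$. Let $A_0$ be the union of $\{0\}$ and the sets $\mathrm{wit}([\![g]\!])$ for all gates $\mathsf Fg$. Put $A_k=(A_0+[0,k])^\circ$. For $k\le d$, this set has $O(d^2)$ elements below $\mu+\lambda$, and $A_k+1\subseteq A_{k+1}$. Let $\delta(g)$ be the largest number of $\mathsf X$-gates on a directed path ending in $g$.

In case (g), put
$$\Lambda_g=[\![g]\!]\cap A_{d-\delta(g)}.$$
At the positions of $\Lambda_g$, the predecessors of a Boolean gate $g$ are labeled exactly according to their truth values. The condition for $\mathsf X$ follows from $A_k+1\subseteq A_{k+1}$. The condition for $\mathsf Fg$ follows from $\mathrm{wit}([\![g]\!])\subseteq\Lambda_g$.

In the second case, add $[\![\mathsf Gg]\!]$ to each $\Lambda_g$. This adds at most two pieces per gate and ensures the condition for the $\mathsf G$-gates. The conditions for $\wedge$ and $\mathsf X$ still hold, since $\mathsf G$ commutes with both. The argument for $\mathsf F$ is unchanged.

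In both cases Lemma 3.12 applies with $t=O(d^3)$. ∎

The next proof is the only one that needs the circuit to be a formula.

**Theorem 3.14.** *$\exists\mathrm{FMC}(O,B)\in\mathrm{NP}$ in case (i).*

*Proof.* Write $\mathsf G\alpha$ as $0\,\mathsf R\,\alpha$. We define periodic sets $\Lambda_g\subseteq[\![g]\!]$ from the output downward, starting with $\{0\}$. Each other gate receives its set from its unique successor $g$, and that set will have at most three more pieces than $\Lambda_g$.

- If $g=g_1\wedge g_2$, both predecessors receive $\Lambda_g$.
- If $g=\mathsf Xg_1$, then $g_1$ receives $(\Lambda_g+1)^\circ$. This has at most one additional piece, at position $\mu$.
- If $g=\mathsf Fg_1$, then $g_1$ receives $\mathrm{wit}([\![g_1]\!])$.

It remains to treat $g=g_1\,\mathsf R\,g_2$ and $g=g_1\,\mathsf T\,g_2$. Let $\Lambda$ be the periodic set formed by those pieces of $[\![g]\!]$ that meet
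$$\Lambda_g\cup\{\mu-1,\ \mu,\ \mu+\lambda-1\}.$$
It contains $\Lambda_g$ and has at most three more pieces. Put $\Lambda_{g_2}=\Lambda$, which is allowed because $g$ implies $g_2$. Now take the right endpoints of the pieces of $\Lambda$ in the case of $\mathsf R$, and the left endpoints in the case of $\mathsf T$. Let $\Lambda_{g_1}$ be the least periodic set containing those endpoints at which $g_1$ holds.

Consider two consecutive positions in $[\![g]\!]$. Either they lie in the same copy of a piece, or they lie on the two sides of the start of a period. In the latter case both are in $\Lambda$, by the choice of the three extra positions. So $\Lambda$ is a union of maximal intervals of $[\![g]\!]$.

Let $i\in\Lambda_g$, and let $J\subseteq\Lambda$ be the maximal interval of $[\![g]\!]$ that contains $i$. In the case of $\mathsf R$, either $J$ is infinite or $g_1$ holds at $\max J$, and then $\max J\in\Lambda_{g_1}$. In the case of $\mathsf T$, either $\min J=0$ or $g_1$ holds at $\min J$, and then $\min J\in\Lambda_{g_1}$. In each case the labeling condition holds at $i$.

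Every set has at most $3|C|+1$ pieces, so Lemma 3.12 applies. ∎

### 3.4 Polynomial Time

For formulas, the tractable cases reduce to Theorem 2.5. Circuits need a separate argument, since their unfoldings can have exponential size.

**Theorem 3.15.** *In cases (a)–(e), $\exists\mathrm{FMC}(O,B)\in\mathrm{NL}$ and $\exists\mathrm{CMC}(O,B)\in\mathrm P$.*

*Proof.* At position $0$, both $\alpha\,\mathsf S\,\beta$ and $\alpha\,\mathsf T\,\beta$ are equivalent to $\beta$. In case (a) we can therefore replace every temporal gate by its right argument. What remains is a Boolean formula or circuit, evaluated in the initial state.

The same replacement is correct for the $\mathsf S$-gates if $B\subseteq\mathrm V$ and $O\subseteq\{\mathsf F,\mathsf S\}$. Indeed, at position $0$ we have $\mathsf F(\alpha\,\mathsf S\,\beta)\equiv\mathsf F\beta$. Induction then shows that the values of $g$ and $\mathsf Fg$ at $0$ are preserved for every gate $g$. Dually, the $\mathsf T$-gates can be removed if $B\subseteq\mathrm E$ and $O\subseteq\{\mathsf G,\mathsf T\}$. For formulas, Theorem 2.5 now gives the result.

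In case (b), a circuit becomes a formula once irrelevant arguments are dropped. In the next three cases we compute, gate by gate, an equivalent combination of polynomially many terms. Here $p$ ranges over variables and constants, and $k<|C|$.

- For $B\subseteq\mathrm L$ and $O\subseteq\{\mathsf X\}$, we get an exclusive-or of terms $\mathsf X^kp$. We search the graph of triples (position, state, parity so far).
- For $B\subseteq\mathrm V$ and $O\subseteq\{\mathsf X,\mathsf F\}$, we get a disjunction of terms $\mathsf X^kp$ and $\mathsf X^k\mathsf Fp$. Each term is a reachability question.
- For $B\subseteq\mathrm E$ and $O\subseteq\{\mathsf X,\mathsf G\}$, we get a conjunction of terms $\mathsf X^kp$ and $\mathsf X^k\mathsf Gp$. It prescribes a set of allowed states for each position, and this set is constant from position $|C|$ on. We search for an allowed prefix that leads to an allowed cycle.

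Finally, let $B\subseteq\mathrm V$ and $O\subseteq\{\mathsf F,\mathsf G\}$. For each gate $g$ we can compute an equivalent disjunction
$$p\vee\mathsf Fq\vee\bigvee_i\mathsf Gg_i\vee\bigvee_j\mathsf{FG}g'_j,$$
where $p$ and $q$ are sets of states, and the $\mathsf Gg_i$ and $\mathsf Gg'_j$ are gates in the subcircuit of $g$. So it suffices to compute, for every gate $\mathsf Gg$, the states from which some path satisfies it.

A path satisfies $\mathsf Gg$ exactly when one of the following holds:

1. It satisfies $\mathsf{GF}q$ or some $\mathsf{FG}g'_j$.
2. After removing a prefix that is empty or ends in $q$, it satisfies $\mathsf Gp$ or some $p\,\mathsf U\,\mathsf Gg_i$.

Each condition is clearly sufficient. If $\mathsf Gg$ holds and the first condition fails, remove the prefix ending at the last occurrence of $q$, if there is one. Every remaining position satisfies $p$ or some $\mathsf Gg_i$, which gives the second condition. Once the sets of states for the earlier $\mathsf G$-gates are known, both conditions can be decided by graph search. ∎

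### 3.5 Completing the Classification

*Proof of Theorems 3.1 and 3.2.* The upper bounds are Theorems 3.4, 3.11, and 3.13–3.15. For the lower bounds we use Lemma 2.4.

First suppose that $(O,B)$ provides none of the sets in Theorem 3.7. We show that one of (a)–(i) applies. We have $\mathsf U\notin O$. If $O$ contains none of $\mathsf F,\mathsf G,\mathsf R$, then (f) applies, so assume that it contains one of them.

- Suppose that $\neg$ is provided. Then $\mathsf R\notin O$, so $\mathsf G$ is provided and $\mathsf S,\mathsf T\notin O$. If $\mathsf X\notin O$, then (f) applies. Otherwise neither $\vee$ nor $\oplus$ is provided, and (b) applies.
- Suppose that $B\subseteq\mathrm M$ and $\mathsf S\in O$. Then $\mathsf G,\mathsf R\notin O$, so $\mathsf F\in O$. Hence neither $\mathsf T$ nor $\wedge$ is provided, and (h) applies.
- Suppose that $B\subseteq\mathrm M$ and $\mathsf S\notin O$. If $B\subseteq\mathrm E$, then (i) applies. Otherwise $\vee$ is provided. Then $\mathsf R\notin O$, so $O$ contains $\mathsf F$ or $\mathsf G$, and hence $\mathsf T\notin O$. Also $O$ does not contain both $\mathsf G$ and $\mathsf X$. So (f) or (g) applies.

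If (i) applies and (i′) does not, then $O$ contains $\mathsf R$ or both $\mathsf F$ and $\mathsf T$. The circuit problem is then PSPACE-hard by Theorem 3.8.

Now suppose that, in addition, $(O,B)$ provides none of the NP-hard sets in Theorems 2.5 and 3.9. We show that one of (a)–(e) applies. We have $\mathsf U,\mathsf R\notin O$, and we may assume that (a) fails.

- Suppose that $O$ contains $\mathsf S$ or $\mathsf T$. Then $\mathsf X\notin O$, so $O$ contains $\mathsf F$ or $\mathsf G$. Since $\{\mathsf G,\mathsf S\}$ is not provided, $B\subseteq\mathrm M$. If $\mathsf S\in O$, then $O=\{\mathsf F,\mathsf S\}$ and $\wedge$ is not provided, so (d) applies. Otherwise $O=\{\mathsf G,\mathsf T\}$ and $\vee$ is not provided, so (e) applies.
- Suppose that $\emptyset\ne O\subseteq\{\mathsf X,\mathsf F,\mathsf G\}$. Then $[B\cup\{0,1\}]$ is neither $\mathrm M$ nor $\mathrm{BF}$. If it is $\mathrm I$ or $\mathrm N$, then (b) applies. If it is $\mathrm L$, then $\mathsf F,\mathsf G\notin O$ and (c) applies. If it is $\mathrm V$, then $O$ omits $\mathsf G$ or $\mathsf X$ and (d) applies. If it is $\mathrm E$, then $\mathsf F\notin O$ and (e) applies. ∎

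## 4 The Universal Problem

Negation need not be available, so we cannot pass between the two problems by negating the input. We instead use the duality that [HSS08] establishes between modal satisfiability and validity. The *dual* of a Boolean function $f$ is $\neg f(\neg x_1,\dots,\neg x_l)$. Let $B^d$ and $O^d$ consist of the duals of the members of $B$ and $O$.

**Theorem 4.1.** *$\forall\mathrm{FMC}(O,B)$ is logspace equivalent to the complement of $\exists\mathrm{FMC}(O^d,B^d)$. The same holds for circuits.*

*Proof.* Replace every operator by its dual, and replace the set of states of every variable by its complement. By induction, this complements the truth set of every gate on every path. So all paths satisfy the original circuit exactly when no path satisfies the new one. The transformation preserves formulas and is its own inverse. ∎

Since NL is closed under complement, every universal problem for formulas is in NL, coNP-complete, or PSPACE-complete. For circuits, the same holds with P in place of NL. The duals of (i) and (i′) give the following example.

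**Corollary 4.2.** *Let $B\subseteq\mathrm V$ and $\{\mathsf U\}\subseteq O\subseteq\{\mathsf X,\mathsf F,\mathsf G,\mathsf U,\mathsf S\}$. Then $\forall\mathrm{FMC}(O,B)$ is coNP-complete, while $\forall\mathrm{CMC}(O,B)$ and $\exists\mathrm{FMC}(O,B)$ are PSPACE-complete.*

## 5 Conclusion and Further Research

We have classified existential and universal LTL model checking for all finite sets of Boolean functions and all sets of the seven temporal operators, for both formulas and circuits. This answers the two questions of [BMS+11] on exclusive-or and on the exact complexity of the hard fragments. Two patterns stand out. The transition system can take over the Boolean part of a computation, so until alone is enough for PSPACE-hardness. And sharing subformulas raises the existential problem from NP to PSPACE exactly in the conjunctive fragments of Corollary 3.3.

Several questions remain. Our reductions use an unbounded number of variables, and it would be interesting to know which fragments stay hard when this number is fixed. We have not treated the unary past operators (yesterday, once, and historically) as primitives. We have also not determined where the tractable circuit problems lie within P. Finally, the same classification can be sought for games and for probabilistic model checking, where the choices along a path are no longer all existential.
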